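\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cd}{\mathrm{cd}}
\newcommand{\ara}{\mathrm{ara}}
\newcommand{\Ann}{\mathrm{Ann}}

\title[A short proof of faithfulness]{A Short Proof of the Faithfulness of\\ Top Local Cohomology Modules in Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 13D45; Secondary 13A35}

\begin{document}

\begin{abstract}
Hochster and Jeffries proved that the top local cohomology module $H^c_I(R)$ of a Noetherian domain of prime characteristic is faithful when the cohomological dimension $c$ of $I$ equals its arithmetic rank. We give a short proof that uses no duality and needs no hypothesis on arithmetic rank. A variant of the argument applies to every Noetherian domain containing a field.
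\end{abstract}

\maketitle

\section{Introduction}\label{intro}

All rings in this note are commutative and Noetherian, with identity, and $I$ always denotes a proper ideal of a ring $R$.

We write $H^i_I(-)$ for local cohomology with support in $I$. The \emph{cohomological dimension} $\cd(I,R)$ is the greatest $i$ with $H^i_I(R)\neq 0$. It is at most the \emph{arithmetic rank} $\ara(I)$, the least number of generators of an ideal with the same radical as $I$. Hochster and Jeffries \cite[Question~1.1]{HJ} asked about the annihilator of the last nonzero module.

\begin{question}\label{mainqu}
Suppose that $R$ contains a field, and set $c=\cd(I,R)$.
\begin{enumerate}[(a)]
\item When $R$ is a domain, is $H^c_I(R)$ faithful?
\item In general, is $\Ann_R H^c_I(R)$ contained in a minimal prime of $R$?
\end{enumerate}
\end{question}

The question grew out of a conjecture of Lynch \cite{Ly} on the dimension of $R/\Ann_R H^c_I(R)$, which fails for certain nonequidimensional rings \cite{Bah,SW}. For regular local rings containing a field, the answer is affirmative by work of Huneke and Koh \cite{HK} and of Lyubeznik \cite{Lyu}. In mixed characteristic, faithfulness can fail even over a regular ring \cite{DSZ}. Further cases are treated in \cite{ASN,BE,Fa}.

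The main theorem of Hochster and Jeffries \cite[Theorem~2.6]{HJ} states that $H^c_I(R)$ is faithful if $R$ is a domain of characteristic $p>0$ and $c=\cd(I,R)=\ara(I)$. Their proof, the only one we know, passes to a complete local domain and constructs a power series subring $A$ on $c$ generators of $I$ up to radical. Local duality then describes the annihilator through the $A$-linear maps $R\to A$, and these are compared with the $A^{p^e}$-linear maps by means of a symbolic power of a minimal prime of the annihilator.

We work instead with a prime $P$ that is maximal subject to $PH\neq H$, where $H=H^c_I(R)$. Then $H/PH$ is automatically faithful over $R/P$, so the subring, the duality, and the reduction to a domain all become unnecessary. We obtain faithfulness in two settings:
\begin{enumerate}[(i)]
\item for every domain of characteristic $p>0$, whatever the arithmetic rank of $I$ (Theorem~\ref{maintheorem});
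\item by a slightly longer argument, for every domain containing a field (Theorem~\ref{equichar}).
\end{enumerate}
The first contains the theorem of Hochster and Jeffries, and its complete proof consists of Lemmas~\ref{tensor} and~\ref{prime} and two paragraphs. The second answers Question~\ref{mainqu}. In \S\ref{perscd} we record the consequence for solid algebras.

Several ingredients are borrowed. From \cite{HJ} we keep the passage to a ring with finite Frobenius, and the idea of detecting an element by a map to $R/P$ that is linear over $p^e$-th powers. The comparison of local cohomology with its Frobenius pullback goes back to Peskine and Szpiro \cite{PS}, and was applied to annihilators over regular rings in \cite{HK}. The prime $P$ is an attached prime of $H$, and its construction is a familiar one; see \cite{Mac}, and \cite{ASN} for attached primes of top local cohomology. The proof of (ii) uses a version of Grothendieck's algebras of principal parts \cite[\S16]{EGA}. It is a counterpart, for singular rings, of the use of differential operators in \cite{Lyu,BE}.

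\section{Main results}\label{main}

Recall that $H^i_I(-)$ is computed by the \v{C}ech complex on generators of $I$ and depends only on the radical of $I$. We begin with two lemmas. The first is standard.

\begin{lemma}\label{tensor}
Let $c=\cd(I,R)$, and let $B$ be an $R$-algebra. Then $H^i_{IB}(B)=0$ for $i>c$, and $H^c_{IB}(B)\cong H^c_I(R)\otimes_R B$ as $B$-modules.
\end{lemma}

\begin{proof}
The functors $H^i_I(-)$ commute with direct sums and vanish for large $i$. If $H^{i+1}_I(-)=0$, then $H^i_I(-)$ is right exact, and a free presentation shows that the natural map $H^i_I(R)\otimes_R M\to H^i_I(M)$ is an isomorphism for every module $M$. By descending induction, $H^i_I(-)=0$ for $i>c$, and the map is an isomorphism for $i=c$. For $M=B$ it is $B$-linear by naturality, and $H^i_I(B)=H^i_{IB}(B)$.
\end{proof}

\begin{lemma}\label{prime}
Let $H$ be any nonzero $R$-module, and let $P$ be maximal among the ideals with $PH\neq H$. Then $P$ is prime. Moreover, if $M$ is a finitely generated $R$-module, and $m\in M$ satisfies $h\otimes m=0$ in $H\otimes_R M$ for all $h\in H$, then $sm\in PM$ for some $s\in R\smallsetminus P$.
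\end{lemma}

\begin{proof}
By maximality, each element outside $P$ acts surjectively on the nonzero module $H/PH$. Hence $P$ is prime, and $H/PH$ is faithful over $R/P$.

If no such $s$ exists, then $m$ has nonzero image in $(M/PM)_P$, a vector space over the fraction field of $R/P$. Take a linear functional that is nonzero on this image. Since $M$ is finitely generated, we may clear denominators to get an $R$-linear map $\phi\colon M\to R/P$ with $\phi(m)\neq0$. Applying $1\otimes\phi\colon H\otimes_R M\to H/PH$ to the equations $h\otimes m=0$ shows that $\phi(m)$ kills $H/PH$, a contradiction.
\end{proof}

We can now prove the theorem of Hochster and Jeffries, in a stronger form.

\begin{theorem}\label{maintheorem}
Let $R$ be a ring of prime characteristic $p$, and let $c=\cd(I,R)$. Then no nonzerodivisor of $R$ annihilates $H^c_I(R)$. In particular, if $R$ is a domain, then $\Ann_R H^c_I(R)=0$.
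\end{theorem}

\begin{proof}
Suppose that a nonzerodivisor $u$ kills $H=H^c_I(R)$. Choose a prime $\fp$ with $H_\fp\neq0$. By Cohen's structure theorem, $\widehat{R_\fp}=K[[x_1,\dots,x_n]]/\fA$ for a field $K$. Put $S=\overline{K}[[x_1,\dots,x_n]]/(\fA)$. The ring $S$ is faithfully flat over $R_\fp$, so $u$ is a nonzerodivisor on $S$ and $H\otimes_R S\neq0$. By Lemma~\ref{tensor}, $H\otimes_R S$ is the top local cohomology module of $S$ with support in $IS$, and $u$ kills it. Thus we may replace $R$ by $S$. Since $\overline K$ is perfect, the Frobenius map of $R$ is now module-finite.

Choose $P$ for $H$ as in Lemma~\ref{prime}. As $u$ is nonzero in $R_P$, Krull's intersection theorem gives $q=p^e$ with $u\notin (PR_P)^q$. Let $B$ be the ring $R$, regarded as a module-finite $R$-algebra via $r\mapsto r^q$. The ideal $IB=I^{[q]}$, generated by the $q$-th powers of the elements of $I$, has the same radical as $I$. So Lemma~\ref{tensor} gives an isomorphism of $B$-modules
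\[ H\otimes_R B\ \cong\ H^c_{I^{[q]}}(R)\ =\ H. \]
The element $u\in B$ kills the right side, so $h\otimes u=0$ on the left for all $h\in H$. Lemma~\ref{prime}, with $M=B$ and $m=u$, now yields $s\notin P$ with $s^qu\in P^{[q]}$. Hence $u\in (PR_P)^q$, a contradiction.
\end{proof}

The same two lemmas work in every equal characteristic if Frobenius is replaced by a thickening of the diagonal.

\begin{theorem}\label{equichar}
Let $R$ be a ring containing a field, and let $c=\cd(I,R)$. Then no nonzerodivisor of $R$ annihilates $H^c_I(R)$. In particular, if $R$ is a domain, then $\Ann_R H^c_I(R)=0$.
\end{theorem}

\begin{proof}
Suppose that a nonzerodivisor $u$ kills $H=H^c_I(R)$. Localizing and completing as above, we may assume that $R=K[[x]]/\fA$, where $x=x_1,\dots,x_n$. Choose $P$ for $H$ as in Lemma~\ref{prime}, and let $\fP\supseteq\fA$ be its preimage in $K[[x]]$. With new variables $y=y_1,\dots,y_n$, set
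\[ T=K[[x,y]]/(\fA(x),\,\fP(y)),\qquad \Delta=(x_1-y_1,\dots,x_n-y_n)T. \]
Define $\alpha,\beta\colon R\to T$ by $\alpha(f)=f(x)$ and $\beta(f)=f(y)$, and note that $\beta(P)=0$. We have $T/\Delta\cong R/P$, so $\Delta$ is prime. Modulo $\Delta$, both $\alpha$ and $\beta$ become the quotient map $R\to R/P$.

For each $t\geq 1$, the ring
\[ T/(y)^tT\ \cong\ R\otimes_K K[[y]]/(\fP(y)+(y)^t) \]
is a free $R$-module via $\alpha$. Hence an element of $T$ killed by $\alpha(u)$ lies in $\bigcap_t (y)^tT=0$. Thus $\alpha(u)$ is nonzero in $T_\Delta$, and we may choose $N$ with $\alpha(u)\notin(\Delta T_\Delta)^N$.

Let $B=T/\Delta^N$, and write $B_\alpha$ and $B_\beta$ for its two $R$-algebra structures. The algebra $B_\beta$ is module-finite over $R$, because each $\Delta^j/\Delta^{j+1}$ is finitely generated over $T/\Delta\cong R/P$. The ideals $\alpha(I)B$ and $\beta(I)B$ agree modulo the nilpotent ideal $\Delta B$, so they have the same radical. Lemma~\ref{tensor} gives isomorphisms of $B$-modules
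\[ H\otimes_R B_\beta\ \cong\ H^c_{\beta(I)B}(B)\ =\ H^c_{\alpha(I)B}(B)\ \cong\ H\otimes_R B_\alpha. \]
Since $uH=0$, the element $\alpha(u)$ kills the right side. So $h\otimes\alpha(u)=0$ on the left for all $h\in H$. Lemma~\ref{prime}, with $M=B_\beta$, yields $s\notin P$ such that the image of $\beta(s)\alpha(u)$ in $B$ lies in $\beta(P)B=0$. That is, $\beta(s)\alpha(u)\in\Delta^N$. Since $\beta(s)\notin\Delta$, this contradicts the choice of $N$.
\end{proof}

Part (b) of Question~\ref{mainqu} follows from part (a), as was observed in \cite[Proposition~2.2]{HJ}.

\begin{corollary}\label{maincor}
If $R$ contains a field and $c=\cd(I,R)$, then $\Ann_R H^c_I(R)$ has height zero.
\end{corollary}

\begin{proof}
Choose $P$ for $H=H^c_I(R)$ as in Lemma~\ref{prime}, and let $Q\subseteq P$ be a minimal prime of $R$. Then $H/QH\neq0$. By Lemma~\ref{tensor}, this is the top local cohomology module of the domain $R/Q$ with support in $I(R/Q)$. It is faithful over $R/Q$ by Theorem~\ref{equichar}, so $\Ann_R H\subseteq Q$.
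\end{proof}

\section{Persistence of cohomological dimension}\label{perscd}

An algebra $S$ over a domain $R$ is \emph{solid} if there is a nonzero $R$-linear map $S\to R$. Hochster and Jeffries conjectured that extension to a solid algebra preserves cohomological dimension \cite[Conjecture~3.1]{HJ}, and showed that this follows from faithfulness. Their deduction now gives the conjecture for all domains containing a field.

\begin{corollary}\label{pers.cor}
Let $R$ be a domain containing a field, and let $S$ be a solid $R$-algebra. Then $\cd(IS,S)=\cd(I,R)$.
\end{corollary}

\begin{proof}
Let $c=\cd(I,R)$ and $H=H^c_I(R)$. Choose an $R$-linear map $\phi\colon S\to R$ and $s\in S$ with $\phi(s)\neq0$. By Theorem~\ref{equichar}, there is $h\in H$ with $\phi(s)h\neq0$. This element is the image of $h\otimes s$ under $1\otimes\phi$, so $H\otimes_R S\neq0$. Lemma~\ref{tensor} now gives $\cd(IS,S)=c$.
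\end{proof}

\end{document}
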